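\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\St}{{\mathcal A}}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\HoSp}{\mathcal{H}o\mathcal{S}p}
\newcommand{\Ab}{\mathcal{A}b}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
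\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Realisability in the stable homotopy category]{Realisability problem in the stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable form of Kahn's realisability problem: which rings occur as the ring of homotopy classes of self-maps of a spectrum? We prove that every ring with reduced additive group occurs, whatever its cardinality. In fact, every small preadditive category with reduced morphism groups embeds fully in the stable homotopy category. We deduce a complete answer for semiprime rings, for the corresponding problem on arrows in positive characteristic, and a characterisation of the finite groups of self-equivalences of spectra.

The main tool is a way of attaching high-dimensional cells to a finite spectrum so that only scalar self-maps extend. It also shows that a connective $p$-complete ring spectrum of finite type is the endomorphism spectrum of a $p$-complete spectrum of finite type if and only if it receives no essential map, of any degree, from $H\F_p$.
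\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Given a category $\C$, one may ask which groups occur as automorphism groups of its objects. For graphs all groups do, by the theorems of Frucht \cite{Fru39} and de Groot \cite{Gro59}. For the homotopy category of simply-connected spaces the question is known as Kahn's realisability problem \cite{Kah76}. Costoya and Viruel settled it for finite groups \cite{CosVir14}. Together with M\'endez they then realised, in the same category, every subgroup of a product of two finite groups by means of an arrow, and every finite category up to null maps \cite{CosMenVir20}. Kahn's problem for arbitrary groups has recently been solved by Bai, Liu and Yang \cite{BaiLiuYan26}, who build on and correct work of Benkhalifa.

These solutions encode a graph in non-linear structure, namely cup products or Whitehead products, and that structure is lost after one suspension. This paper is concerned with what can be realised without it, that is, in the stable homotopy category $\HoSp$. This category is additive, so the natural invariant of a spectrum $X$ is the ring $\End(X)=[X,X]$. Its group of units is the group $\E(X)$ of stable self-equivalences, also studied by Kahn \cite{Kah72}. The problem thus becomes:

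\begin{question}\label{question:stable}(Stable realisability)
Given a ring $R$, is there a spectrum $X$ with $\End(X)\cong R$? More generally, which preadditive categories are equivalent to full subcategories of $\HoSp$?
\end{question}

An abelian group is \emph{reduced} if it has no non-zero divisible subgroup. The general positive answers to Question \ref{question:stable} that we know of come from abelian group theory, through Eilenberg--Mac Lane spectra. Corner realised every countable ring whose additive group is reduced and torsion-free \cite{Cor63}. Dugas and G\"obel removed countability, provided that the additive group contains no copy of the $p$-adic integers \cite{DugGob82}, and Prze\'zdziecki embedded the $\Z$-linearisation of the category of graphs in abelian groups \cite{Prz14}. Torsion cannot be allowed in these theorems: not even $\F_4$ is the endomorphism ring of an abelian group. On the topological side, the classification of stable homotopy types is known to be wild (see \cite{Dro10}), but this concerns isomorphism classes and does not prescribe endomorphism rings.

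Our main result says that, for spectra, being reduced is the only one of these hypotheses that is needed:

\begin{theorem}\label{theorem:embedding}
Each of the following categories admits a fully faithful additive functor to $\HoSp$, with values in connective spectra:
\begin{enumerate}
\item the category of $R$-modules whose underlying group is reduced, for any ring $R$;
\item any small preadditive category whose morphism groups are reduced.
\end{enumerate}
In particular, every ring with reduced additive group is the endomorphism ring of a spectrum.
\end{theorem}

This covers all rings of positive characteristic, hence all finite rings, and the whole module category of any such ring. Some hypothesis is necessary. If $\End(X)$ is a $\Q$-algebra then $X$ is rational, so $\End(X)$ is a product of endomorphism rings of $\Q$-vector spaces. For a large class of rings, which contains all semiprime ones, nothing else can happen:

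\begin{theorem}\label{theorem:classification}
Let $R$ be a ring with no non-zero two-sided ideal that is divisible and has square zero. Then $R\cong\End(X)$ for some spectrum $X$ if and only if
\[R\cong R'\times\prod_{n\ge 0}\End_\Q(V_n),\]
where $R'$ has reduced additive group and the $V_n$ are $\Q$-vector spaces. Any of the factors may be zero.
\end{theorem}

For instance, a domain is realised exactly when it is $\Q$ or its additive group is reduced, and a division ring exactly when it is $\Q$ or has positive characteristic.

For groups, Theorem \ref{theorem:embedding} identifies the finite case of Kahn's problem in $\HoSp$ with Fuchs' problem on groups of units \cite[Problem 72]{Fuc60}, taken for rings that need not be commutative:

\begin{corollary}\label{corollary:groups}
A finite group is isomorphic to $\E(X)$ for some spectrum $X$ if and only if it is the group of units of a ring.
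\end{corollary}

We can also treat the stable version of the problem on arrows raised in \cite{CosMenVir20}. For $f\colon X_1\to X_2$ in $\HoSp$, write
\[\End(f)=\{(a,b)\in\End(X_1)\times\End(X_2)\mid bf=fa\},\]
and let $\E(f)$ be its group of units.

\begin{corollary}\label{corollary:arrows}
The following hold in $\HoSp$:
\begin{enumerate}
\item Let $R_1$, $R_2$ be rings of positive characteristic and $T\subseteq R_1\times R_2$ a subring. There are a map $f\colon X_1\to X_2$ and isomorphisms $\End(X_i)\cong R_i$ carrying $\End(f)$ onto $T$ if and only if
\[T=\{(a,b)\in R_1\times R_2\mid b\otimes 1=1\otimes a \text{ in } R_2\otimes_T R_1\}.\]
\item Let $G_1$, $G_2$ be groups such that $\F_2[G_i]^\times=G_i$, for example orderable groups. For every $H\le G_1\times G_2$ there are a map $f\colon X_1\to X_2$ and isomorphisms $\E(X_i)\cong G_i$ carrying $\E(f)$ onto $H$.
\end{enumerate}
\end{corollary}

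As in \cite{CosMenVir20}, the proof goes through an intermediate category, here that of abelian groups with three operators, and then transfers the answer by a functor built on a rigid object. The main difficulty is to construct that object without knowing the stable homotopy groups of spheres. Our construction realises a whole ring spectrum at once, and the hypothesis it uses turns out to be necessary. Call a spectrum \emph{of finite type} at the prime $p$ if it is bounded below and its mod $p$ homology groups are finite.

\begin{theorem}\label{theorem:ringSpectra}
Let $A$ be a connective $p$-complete ring spectrum of finite type. There is a $p$-complete spectrum $X$ of finite type with $F(X,X)\simeq A$ as ring spectra if and only if $F(H\F_p,A)=0$.
\end{theorem}

Thus the $p$-completion of the complex cobordism spectrum $MU$ is an endomorphism spectrum. This is the case behind Theorem \ref{theorem:embedding}.

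Two parts of Question \ref{question:stable} on rings are left open. We do not decide which rings with a non-zero divisible ideal of square zero occur; some do, such as $\End(H\Z\oplus H\Q)$. Nor do we decide which rings are realised by finite spectra, although we realise every finite ring by a spectrum with finitely many cells in each dimension (Remark \ref{remark:finite}).

\medskip

\emph{Outline of the paper.} Section \ref{section:operators} reduces arbitrary families of operators on an abelian group to three operators. In Section \ref{section:ringSpectra} we construct rigid modules over a ring spectrum and prove Theorem \ref{theorem:ringSpectra}. Section \ref{section:spectra} uses them to define a fully faithful functor to $\HoSp$, from which the remaining results follow. Section \ref{section:example} works out an example.

\smallskip

Rings and subrings are unital. We work in the stable $\infty$-category $\Sp$ of spectra, for which our reference is \cite{Lur17}; ring spectra are $E_1$-rings, and an equality of maps means a homotopy. We write $\sph$ for the sphere spectrum, $\oplus$ for the wedge, $X/p=X\wedge\sph/p$, and $F(X,Y)$ for the mapping spectrum in any stable $\infty$-category, with $[X,Y]=\pi_0F(X,Y)$. Maps between modules over a ring spectrum $A$ are only maps of spectra unless we call them $A$-linear. A spectrum is $n$-connective if its homotopy groups vanish in degrees less than $n$.

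\section{Realisability in the category of abelian groups with operators}\label{section:operators}

The following objects play the role that binary relational systems have in \cite{CosMenVir20}.

\begin{definition}
Let $I$ be a set. An \emph{$I$-group} is an abelian group $M$ with a family $(x_i)_{i\in I}$ of endomorphisms, called operators. A morphism of $I$-groups is a homomorphism commuting with the operators. We denote this category by $\Ab_I$, and by $\Ab_k$ when $I=\{1,\dots,k\}$.
\end{definition}

\begin{theorem}\label{theorem:operators}
For every set $I$ there is a fully faithful additive functor $\Ab_I\to\Ab_3$ that sends $M$ to an object whose underlying group is a direct sum of copies of $M$.
\end{theorem}

Results of this kind are well known, going back to Corner \cite{Cor69} and Shelah \cite{She74}; see also \cite{GobMay90}. We give a short proof of the form that we need. The use of stationary sets is Shelah's idea, and the tree below is borrowed from the theory of abelian $p$-groups.

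\subsection{Construction of the operators}

Let $\lambda\ge|I|$ be a regular uncountable cardinal. After adding zero operators we may assume that $I=\lambda$. Let $\Lambda$ be the set of non-empty strictly decreasing finite sequences of ordinals less than $\lambda$. It has cardinality $\lambda$, and we identify $\lambda$ with the set of sequences of length one.

The set $E$ of ordinals $\delta<\lambda$ of cofinality $\omega$ is stationary in $\lambda$. By Solovay's theorem \cite[Theorem 8.10]{Jec03}, it is a disjoint union of stationary sets $E_\gamma$, $\gamma<\lambda$.

\begin{definition}\label{def:partialMaps}
We consider the following partial self-maps of $\Lambda$:
\begin{enumerate}
\item $a$, which deletes the last term of a sequence of length at least two;
\item a bijection $b\colon\Lambda\to\lambda$;
\item $c\colon E\to\lambda$, with value $\gamma$ on $E_\gamma$;
\item $e$, the identity of $E$;
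\item $o\colon\lambda\to\lambda$, the constant map with value $0$;
\item $g_n\colon E\to\lambda$, $n<\omega$, such that $\big(g_n(\delta)\big)_n$ is strictly increasing with supremum $\delta$.
\end{enumerate}
For an abelian group $M$, write $M^{(\Lambda)}=\bigoplus_{t\in\Lambda}M[t]$. A partial map $g$ acts on $M^{(\Lambda)}$ by sending $m[t]$ to $m[g(t)]$ if $g(t)$ is defined, and to zero otherwise.
\end{definition}

\begin{lemma}\label{lemma:rigidOperators}
Let $f\colon M^{(\Lambda)}\to N^{(\Lambda)}$ be a homomorphism commuting with the operators of Definition \ref{def:partialMaps}. Then there is a homomorphism $f_0\colon M\to N$ such that $f(m[t])=f_0(m)[t]$ for all $m$ and $t$.
\end{lemma}

\begin{proof}
For $\alpha<\lambda$ let $\Lambda_\alpha$ be the set of sequences whose last term is at least $\alpha$. Then $\Lambda_0=\Lambda$, $a\big(M^{(\Lambda_\alpha)}\big)=M^{(\Lambda_{\alpha+1})}$, and $\Lambda_\alpha=\bigcap_{\beta<\alpha}\Lambda_\beta$ for limit $\alpha$. By induction, $f$ maps $M^{(\Lambda_\alpha)}$ into $N^{(\Lambda_\alpha)}$. Since $f$ also commutes with $e$, the support of $f(m[\delta])$ lies in $E\cap[\delta,\lambda)$ for every $\delta\in E$.

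Fix $m\in M$. The image of $b$ is $M^{(\lambda)}$, so $f$ maps $M^{(\lambda)}$ into $N^{(\lambda)}$. Let $C$ be the set of $\delta<\lambda$ such that $f(m[\alpha])$ is supported in $[0,\delta)$ for all $\alpha<\delta$. It is closed and unbounded, because supports are finite and $\lambda$ is regular and uncountable.

Let $\delta\in C\cap E$ and let $D$ be the support of $f(m[\delta])$. For large $n$, the map $g_n$ is injective on $D$ and $g_n(\beta)\ge\delta$ for all $\beta\in D$ with $\beta>\delta$. The support of $f(m[g_n(\delta)])$ is then $g_n(D)$, and it lies in $[0,\delta)$. Hence $D\subseteq\{\delta\}$.

Given $\gamma<\lambda$, choose $\delta\in C\cap E_\gamma$ and apply $c$. This gives $f(m[\gamma])\in N[\gamma]$. Applying $o$, we see that the coefficient does not depend on $\gamma$; call it $f_0(m)$. Finally $bf(m[t])=f(m[b(t)])=f_0(m)[b(t)]$, and the operator $b$ is injective.
\end{proof}

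\subsection{Proof of Theorem \ref{theorem:operators}}

Given an $I$-group $M$, equip $M^{(\Lambda)}$ with the operators of Definition \ref{def:partialMaps} and with one more, which sends $m[\alpha]$ to $x_\alpha(m)[\alpha]$ for $\alpha<\lambda$ and kills the other summands. By Lemma \ref{lemma:rigidOperators}, this is a fully faithful functor $\Ab_I\to\Ab_\omega$.

Given an $\omega$-group $P$ with operators $y_n$, equip $P^{(\omega)}$ with three operators: the shift $m[n]\mapsto m[n+1]$; the shift $m[n+1]\mapsto m[n]$, $m[0]\mapsto 0$; and $m[n]\mapsto y_n(m)[n]$. A homomorphism commuting with the second shift preserves its kernel $P[0]$, on which it is some $f_0$. If it commutes with the first shift too, it is $f_0$ on every summand. It then commutes with the third operator exactly when $f_0$ commutes with all the $y_n$. So we have a fully faithful functor $\Ab_\omega\to\Ab_3$, and the composite of the two functors is as required. \hfill$\square$

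\section{Realisability of ring spectra}\label{section:ringSpectra}

Throughout this section $p$ is a fixed prime. A bounded below spectrum $W$ is of finite type if and only if $W/p$ has finite homotopy groups.

\begin{definition}\label{def:admissible}
A spectrum $Z$ is \emph{admissible} if it is bounded below, its homotopy groups are finite $p$-groups, and $F(H\F_p,Z)=0$.
\end{definition}

Admissible spectra are closed under shifts, finite limits and colimits, and smash products with finite spectra. The aim of this section is the following theorem.

\begin{theorem}\label{theorem:rigidModule}
Let $A$ be a connective ring spectrum such that $A/p$ is admissible, and let $r\ge1$. There are a connective $A$-module $U$ and an $A$-linear map $A^r\to U$, bijective on $\pi_0$, such that:
\begin{enumerate}
\item $U/p$ is admissible;
\item the map $A/p\to F(U,U/p)$ induced by the action is an equivalence.
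\end{enumerate}
\end{theorem}

As in Corner's construction \cite{Cor63}, unwanted endomorphisms are removed in countably many steps. Subsection \ref{sub:admissible} provides the maps along which cells are attached, Subsection \ref{sub:rigid} carries out one step, and Subsection \ref{sub:proofRigid} assembles the steps.

\subsection{Properties of admissible spectra}\label{sub:admissible}

We use the following facts on $p$-completion \cite[\S 2]{Bou79}. A spectrum $Y$ is $p$-complete if $F(W,Y)=0$ whenever $W/p=0$. Then $F(W,Y)$ is $p$-complete for all $W$, and $Y=0$ if $Y/p=0$. A spectrum whose homotopy groups are finite $p$-groups is $p$-complete. The completion $X\to X^\wedge_p$ is an equivalence mod $p$, and there are natural exact sequences
\begin{equation}\label{eq:completion}
0\to\Ext(\Z/p^\infty,\pi_nX)\to\pi_nX^\wedge_p\to\Hom(\Z/p^\infty,\pi_{n-1}X)\to0.
\end{equation}

\begin{lemma}\label{lemma:noEM}
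If $Y$ is $p$-complete and $F(H\F_p,Y/p)=0$, then $F(HM,Y)=0$ for every abelian group $M$.
\end{lemma}

\begin{proof}
The spectrum $F(H\F_p,Y)$ is $p$-complete and zero mod $p$, so it is zero. Since $HM/p$ is a sum of shifts of $H\F_p$, we get $F(HM,Y)/p\simeq F(\Sigma^{-1}HM/p,Y)=0$. Hence $F(HM,Y)=0$.
\end{proof}

\begin{lemma}\label{lemma:limits}
Let $Z$ be a bounded below spectrum whose homotopy groups are finite $p$-groups, and let $W$ be a spectrum.
\begin{enumerate}
\item A non-zero map $W\to Z$ remains non-zero after composition with some map $K\to W$, where $K$ is finite.
\item If $W$ is of finite type, the groups $[W,\tau_{\le n}Z]$ are finite and their inverse limit is $[W,Z]$.
\item If $W$ is of finite type and $[W,Z]$ is finite, then $\bigoplus_I[W,Z]\to[W,\bigoplus_IZ]$ is bijective for every set $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spectrum $Z$ is the Brown--Comenetz dual of its own dual $Z'$ \cite{BroCom76}. Thus $[W,Z]=\Hom\big(\pi_0(W\wedge Z'),\Q/\Z\big)$, naturally in $W$. As $W$ is a filtered colimit of finite spectra, \emph{(1)} follows.

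Let $W$ be of finite type. Since $\tau_{\le n}Z$ is built from finitely many shifts of $H\F_p$, the group $G_n=[W,\tau_{\le n}Z]$ is finite and $[W,\tau_{\le n}\bigoplus_IZ]=\bigoplus_IG_n$. A tower of finite groups is Mittag-Leffler, and so is a direct sum of copies of it. The same applies to $\Sigma W$, so the Milnor sequence gives $[W,\bigoplus_IZ]=\lim_n\bigoplus_IG_n$. This proves \emph{(2)}. In this limit we may replace $G_n$ by the stable image $G_n'$ of the tower, which is the image of $[W,Z]$. If $[W,Z]$ is finite, it maps isomorphically onto $G'_n$ for large $n$, and \emph{(3)} follows.
\end{proof}

The next lemma is where the condition $F(H\F_p,Z)=0$ enters the construction.

\begin{lemma}\label{lemma:detection}
Let $Z$ be admissible and $n$ an integer. There are an $n$-connective finite spectrum $B$ and a map $\beta\colon B\to\sph$ such that $\beta^*\colon\pi_0Z\to[B,Z]$ is injective.
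\end{lemma}

\begin{proof}
By Lemma \ref{lemma:noEM}, $F(\tau_{<n}\sph,Z)=0$. So each non-zero $z\in\pi_0Z$ restricts to a non-zero map $\tau_{\ge n}\sph\to Z$. The spectrum $\tau_{\ge n}\sph$ is a filtered colimit of $n$-connective finite spectra, and by Lemma \ref{lemma:limits}\emph{(1)} the map is non-zero on one of them, say $B_z$. Let $B$ be the sum of the finitely many $B_z$.
\end{proof}

\subsection{Rigid enlargements}\label{sub:rigid}

Any stable $\infty$-category $\D$ is tensored over finite spectra. For a finite spectrum $B$ we have $F(X,B\wedge Y)\simeq B\wedge F(X,Y)$ and $F(B\wedge X,Y)\simeq F(B,F(X,Y))$.

\begin{definition}\label{def:gadget}
Let $\beta\colon B\to\sph$ be a map of finite spectra and $u\colon X_1\to X_0$ an arrow of $\D$. We denote by $G_\beta(u)$ the cofibre of $\beta\wedge u\colon B\wedge X_1\to X_0$, and by $i_u\colon X_0\to G_\beta(u)$ the canonical map.
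\end{definition}

When $B$ is highly connective, $G_\beta(u)$ differs from $X_0$ only in high degrees. Nevertheless it remembers the arrow $u$:

\begin{lemma}\label{lemma:arrow}
Let $u\colon X_1\to X_0$ and $v\colon Y_1\to Y_0$ be arrows of $\D$ such that the four spectra $F(X_a,Y_b)$ are admissible, and let $n$ be an integer. There is a map $\beta\colon B\to\sph$, with $B$ finite and $n$-connective, with the following property. For every $\varphi\colon G_\beta(u)\to G_\beta(v)$ there is a morphism $(\psi_1,\psi_0)\colon u\to v$ in $\Fun(\Delta^1,\D)$ such that $\varphi i_u=i_v\psi_0$.
\end{lemma}

\begin{proof}
Let $q\colon Y_0\to Q$ be the cofibre of $v$. The spectrum $Z=F(X_1,Q)$ is admissible. Choose $\beta$ for $Z$ by Lemma \ref{lemma:detection}, after increasing $n$ so that $B\wedge F(X_0,Y_1)$ is connective.

Then $[X_0,\Sigma B\wedge Y_1]=0$, so $\varphi i_u=i_v\psi_0$ for some $\psi_0\colon X_0\to Y_0$. Now
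\[i_v\psi_0(\beta\wedge u)=\varphi i_u(\beta\wedge u)=0.\]
Hence $\psi_0(\beta\wedge u)$ factors through $\beta\wedge v$, and thus through $v$. Therefore $q\psi_0(\beta\wedge u)=0$. Under the identification $[B\wedge X_1,Q]=[B,Z]$, this says that $\beta^*$ kills $q\psi_0u\in\pi_0Z$. So $q\psi_0u=0$, and $\psi_0u=v\psi_1$ for some $\psi_1$. A choice of homotopy makes $(\psi_1,\psi_0)$ a morphism of arrows.
\end{proof}

To make a finite spectrum rigid, we express it as the total cofibre of a cube that has only scalar endomorphisms, and apply Lemma \ref{lemma:arrow} once in each direction.

\begin{proposition}\label{prop:rigidFinite}
Let $K$ be a finite spectrum, $Z$ an admissible spectrum and $n$ an integer. There is a map $i\colon K\to K'$ of finite spectra, with $n$-connective cofibre, such that for every $\varphi\colon K'\to K'\wedge Z$ there is $z\in\pi_0Z$ with $\varphi i=i\wedge z$.
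\end{proposition}

\begin{proof}
\emph{The cube.} After a shift we may assume that $K=\Sigma\Sigma^\infty|\Gamma|$, where $\Gamma$ is a simplicial complex with vertices $1,\dots,m$ and $m\ge1$. Identify $(\Delta^1)^m$ with the poset of subsets of $\{1,\dots,m\}$ under reverse inclusion. Regard $\Gamma$, with the empty face included, as a subposet. Let $X\colon(\Delta^1)^m\to\Sp$ be the left Kan extension of the constant diagram $\sph$ on $\Gamma$. Its value is $\sph$ on the faces of $\Gamma$ and $0$ elsewhere.

The colimit of $X$ over the non-empty subsets is $\Sigma^\infty_+|\Gamma|$. So the total cofibre of $X$ is the cofibre of $\Sigma^\infty_+|\Gamma|\to\sph$, which is $K$. By adjunction, $F(X,X\wedge Z)$ is the limit of the constant diagram $Z$ over the poset $\Gamma$. This poset has the terminal element $\emptyset$, so its nerve is contractible and the limit is $Z$. In other words,
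\begin{equation}\label{eq:scalarCube}
\text{every map $X\to X\wedge Z$ is $\id_X\wedge z$ for some $z\in\pi_0Z$.}
\end{equation}

\emph{Construction of $K'$.} Put $\D_k=\Fun((\Delta^1)^k,\Sp)$. For $k\ge1$, regard an object $w$ of $\D_k$ as an arrow $W\to W'$ of $\D_{k-1}$. Let $C_kw\in\D_{k-1}$ be its cofibre and let $\rho w$ be the arrow $W'\to C_kw$. Since $\D_{k-1}$ is stable, $\rho$ is a self-equivalence of $\D_k$. The total cofibre of $X$ is $C_1\cdots C_mX$.

We define diagrams of finite spectra $X^k\in\D_k$ by descending induction, starting from $X^m=X$. If $W,W'\in\D_{k-1}$ are diagrams of finite spectra, then $F(W,W'\wedge Z)$ is a finite limit of spectra $F(W(s),W'(t)\wedge Z)$, so it is admissible. We may therefore apply Lemma \ref{lemma:arrow} in $\D_{k-1}$ to the arrows $\rho X^k$ and $\rho(X^k\wedge Z)$. Let $\beta_k\colon B_k\to\sph$ be the resulting map. Put $X^{k-1}=G_{\beta_k}(\rho X^k)$, and let $i_k\colon C_kX^k\to X^{k-1}$ be the canonical map. Finally, let $K'=X^0$ and
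\[i=i_1\circ C_1(i_2)\circ\dots\circ C_1\cdots C_{m-1}(i_m)\colon K\to K'.\]
The cofibre of $C_1\cdots C_{k-1}(i_k)$ is the smash product of $\Sigma B_k$ with a finite spectrum that depends only on $X^k$. So the cofibre of $i$ is $n$-connective if each $B_k$ is chosen sufficiently connective.

\emph{Rigidity.} All these constructions commute with $-\wedge Z$. Let $\varphi^0=\varphi$. Given $\varphi^{k-1}\colon X^{k-1}\to X^{k-1}\wedge Z$, Lemma \ref{lemma:arrow} yields a morphism $\rho X^k\to\rho(X^k\wedge Z)$. As $\rho$ is an equivalence, it comes from a map $\varphi^k\colon X^k\to X^k\wedge Z$, and
\[\varphi^{k-1}i_k=(i_k\wedge Z)\,C_k(\varphi^k).\]
Applying $C_1\cdots C_{k-1}$ to this equality for each $k$ gives $\varphi i=(i\wedge Z)\,C_1\cdots C_m(\varphi^m)$. By \eqref{eq:scalarCube}, $\varphi^m=\id_X\wedge z$ for some $z$, and so $\varphi i=i\wedge z$.
\end{proof}

We now pass to modules over a connective ring spectrum $A$. A module is \emph{finite} if it is built from finitely many shifts of $A$ by cofibres. Let $P$ be a finite spectrum. An element $z\in\pi_0(A\wedge P)$ acts on each $A$-module $V$ by the composite
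\[z_V\colon V\longrightarrow A\wedge P\wedge V\longrightarrow V\wedge P,\]
which is natural for $A$-linear maps. For $P=\Sigma^{-d}\sph/p$, the assignment $z\mapsto z_V$ is the map induced on $\pi_d$ by $A/p\to F(V,V/p)$.

\begin{proposition}\label{prop:step}
Suppose that $A\wedge P$ is admissible. Let $V$ be a finite $A$-module, $\kappa\colon K\to V$ a map from a finite spectrum, and $n$ an integer. There are an $A$-linear map $V\to V'$ to a finite $A$-module, with $n$-connective cofibre, and an integer $N$ with the following property. If $V'\to U$ is $A$-linear with $N$-connective cofibre, then every map $\varphi\colon U\to U\wedge P$ agrees with $z_U$, for some $z\in\pi_0(A\wedge P)$, after composition with $K\to V\to V'\to U$.
\end{proposition}

\begin{proof}
Take $i\colon K\to K'$ from Proposition \ref{prop:rigidFinite} for $Z=A\wedge P$. Let $Y$ be the pushout of the $A$-linear maps $V\leftarrow A\wedge K\to A\wedge K'$ induced by $\kappa$ and $i$, and let $v\colon A\wedge K'\to Y$ be the resulting map. Since $Y$ is a finite $A$-module, $Y\wedge P$ is admissible. We apply Lemma \ref{lemma:arrow} in $\Sp$ to the arrows $u=\id_{K'}$ and $v\wedge P$, obtaining $\beta\colon B\to\sph$. Put
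\[V'=G_\beta(v),\qquad L=G_\beta(u).\]
Then $V'$ is a finite $A$-module and $L$ is a finite spectrum. If $B$ is sufficiently connective, $V\to Y\to V'$ has $n$-connective cofibre. Choose $N$ so that $[L,C\wedge P]=0$ for every $N$-connective spectrum $C$.

Let $\eta\colon K'\to A\wedge K'$ be induced by the unit. The morphism of arrows $(\eta,v\eta)\colon u\to v$ gives $\ell\colon L\to V'$ with $\ell i_u=i_vv\eta$. In particular, $\ell i_ui$ is the composite $K\to V\to V'$.

Now let $h\colon V'\to U$ and $\varphi$ be as in the statement. By the choice of $N$, we have $\varphi h\ell=(h\wedge P)\varphi'$ for some $\varphi'\colon L\to V'\wedge P=G_\beta(v\wedge P)$. By the choice of $\beta$, we have $\varphi'i_u=(i_vv\wedge P)\psi_1$ for some $\psi_1\colon K'\to A\wedge K'\wedge P$. By the choice of $i$, we have $\psi_1i=z_{A\wedge K'}\,\eta i$ for some $z\in\pi_0(A\wedge P)$. Since $hi_vv$ is $A$-linear,
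\[\varphi\, h\ell i_ui=(hi_vv\wedge P)\,z_{A\wedge K'}\,\eta i=z_U\,hi_vv\eta i=z_U\,h\ell i_ui.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{theorem:rigidModule}}\label{sub:proofRigid}

Put $P_j=\bigoplus_{|d|\le j}\Sigma^{-d}\sph/p$. We construct finite $A$-modules $U_0\to U_1\to\cdots$ and increasing integers $n_j\ge2j+2$ such that $U_j\to U_{j+1}$ has $n_j$-connective cofibre. Start with $U_0=A^r$ and $n_0=2$. Given $U_j$ and $n_j$, proceed as follows.
\begin{enumerate}
\item[(a)] Let $Y_j=\tau_{\le j}(U_j\wedge P_j)$. By Lemma \ref{lemma:limits}\emph{(1)} and \emph{(2)}, there is a map $\kappa_j\colon K_j\to U_j$ from a finite spectrum such that $[U_j,Y_j]\to[K_j,Y_j]$ is injective.
\item[(b)] Apply Proposition \ref{prop:step} to $P_j$, $\kappa_j$ and $n_j$. This gives $U_j\to U_j'$ and an integer $N_j$, which we may take to be at least $n_j$. Put $U_{j+1}=U'_j\oplus\Sigma^{N_j}A$.
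\item[(c)] The spectrum $U_{j+1}/p$ is admissible. So, for each $d$, the finite groups $[\Sigma^dH\F_p,\tau_{\le m}(U_{j+1}/p)]$ have inverse limit zero. Choose $m_j\ge j$ such that the map from level $m_j$ to level $j$ of this tower is zero whenever $|d|\le j$.
\item[(d)] Put $n_{j+1}=\max\{N_j+j,\ m_j,\ 2j+2\}+2$.
\end{enumerate}
Let $U$ be the colimit. The cofibre of $U_j\to U$ is $n_j$-connective, and that of $U_j'\to U$ is $N_j$-connective. In particular $U$ is connective, $A^r\to U$ is bijective on $\pi_0$, and the homotopy groups of $U/p$ are finite $p$-groups.

By (d), the spectra $U_{j+1}/p$ and $U/p$ have the same $m_j$-truncation. By (c), each tower $[\Sigma^dH\F_p,\tau_{\le m}(U/p)]$ then has limit zero. So $U/p$ is admissible, by Lemma \ref{lemma:limits}\emph{(2)}.

Next we show that $\pi_d(A/p)\to\pi_dF(U,U/p)$ is injective. Let $z\ne0$ and $j\ge|d|$. The product of $z$ with the generator of the summand $\Sigma^{N_j}A$ is a non-zero element of $\pi_{N_j+d}(U_{j+1}/p)$. By (d) it remains non-zero in $U/p$. Hence $z_U\neq0$.

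For surjectivity, let $\varphi\colon U\to\Sigma^{-d}U/p$. For $j\ge|d|$, the target is a summand of $U\wedge P_j$. By (b), after projecting to that summand, there is $z_j\in\pi_d(A/p)$ such that $\varphi-(z_j)_U$ vanishes on $K_j$. Consider the composite
\[U\xrightarrow{\ \varphi-(z_j)_U\ }\Sigma^{-d}U/p\longrightarrow\tau_{\le j}(U\wedge P_j)\simeq Y_j,\]
where the equivalence holds because $n_j\ge2j+2$. By (a) it vanishes on $U_j$. It therefore factors through an $n_j$-connective spectrum, and is zero. Thus $\varphi$ and $(z_j)_U$ agree as maps to $\tau_{\le j}(\Sigma^{-d}U/p)$. The group $\pi_d(A/p)$ is finite, so some $z$ equals $z_j$ for infinitely many $j$. By Lemma \ref{lemma:limits}\emph{(2)}, $\varphi=z_U$. \hfill$\square$

\subsection{Proof of Theorem \ref{theorem:ringSpectra}}

Let $\St$ be the mod $p$ Steenrod algebra. We use the following theorem of Margolis; see also Lin \cite{Lin76}.

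\begin{theorem}[\cite{Mar74}]\label{theorem:Margolis}
Let $Y$ be a bounded below spectrum with finitely generated homotopy groups. Then $\pi_*F(H\F_p,Y)\to\Hom_\St\big(H^*(Y;\F_p),\St\big)$ is an isomorphism of graded groups.
\end{theorem}

\begin{remark}\label{remark:MU}
It follows, as is well known, that $MU/p$ is admissible. Indeed, the Milnor operations $Q_i$ have odd degree, so they act trivially on $H^*(MU;\F_p)$. On the other hand $\St$ is free over the exterior algebra on the infinitely many $Q_i$, so no non-zero element of $\St$ is killed by all of them.
\end{remark}

We also need an algebraic property of $\St$, for which we include a proof.

\begin{lemma}\label{lemma:Steenrod}
For every non-zero homogeneous $\theta\in\St$ there are homogeneous $a\in\St$ of arbitrarily large degree with $\theta a\theta\ne0$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ has degree $n\ge1$. By \cite{Mil58}, the dual of $\St$ is the tensor product of a polynomial algebra on $\xi_1,\xi_2,\dots$ and an exterior algebra on $\tau_0,\tau_1,\dots$, the latter being absent if $p=2$. With $\xi_0=1$, the coproduct is
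\[\xi_m\mapsto\sum_j\xi_{m-j}^{p^j}\otimes\xi_j,\qquad \tau_m\mapsto\tau_m\otimes1+\sum_j\xi_{m-j}^{p^j}\otimes\tau_j.\]
Choose a monomial $x=y_1\cdots y_s$ with $\langle\theta,x\rangle\ne0$, where $y_l$ is $\xi_{r_l}$ or $\tau_{r_l}$. Note that $r_l\le n$. Choose integers $N_1>3n$ and $N_{l+1}>N_l+2n$, and let $\tilde y_l$ be the generator of the same kind as $y_l$ with index $N_l+r_l$. Let $a$ be dual, in the basis of monomials, to $w=\prod_l\xi_{N_l}^{p^{r_l}}$.

We evaluate $\theta\otimes a\otimes\theta$ on the iterated coproduct of $x\tilde y_1\cdots\tilde y_s$. Put $m=N_l+r_l$. A term of the iterated coproduct of $\tilde y_l$ whose outer factors have degree at most $n$ has one of the forms
\[1\otimes\xi_{m-j}^{p^j}\otimes\xi_j,\qquad 1\otimes\xi_{m-j}^{p^j}\otimes\tau_j,\qquad 1\otimes\tau_m\otimes1,\]
with $j\le n$. Its middle factor involves a single generator, with index in $[N_l-n,N_l+n]$. These intervals are disjoint from each other and from the indices that occur in the coproduct of $x$. So a product of such terms with a term from $x$ has middle factor $w$ only if each $\tilde y_l$ contributes $1\otimes\xi_{N_l}^{p^{r_l}}\otimes y_l$ and $x$ contributes a term with middle factor $1$. The last factor must have degree $n$, so that term is $x\otimes1\otimes1$. Hence $\langle\theta a\theta,x\tilde y_1\cdots\tilde y_s\rangle=\pm\langle\theta,x\rangle^2\ne0$.
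\end{proof}

We can now prove Theorem \ref{theorem:ringSpectra}. If $F(H\F_p,A)=0$, then $A/p$ is admissible. Take $U$ from Theorem \ref{theorem:rigidModule} and let $X=U^\wedge_p$, an $A$-module of finite type. The action is a map of ring spectra $A\to F(X,X)$. Both sides are $p$-complete, and mod $p$ it is the equivalence $A/p\to F(U,U/p)$. So it is an equivalence.

Conversely, let $X$ be $p$-complete of finite type with $F(X,X)\simeq A$. The spectrum $Y=X/p$ has finite homotopy groups, and $F(Y,Y)$ is bounded below since $A$ is. Suppose that $g\colon\Sigma^dH\F_p\to Y$ is non-zero. By Theorem \ref{theorem:Margolis} there is $y\in H^m(Y;\F_p)$ with $\theta=g^*y\ne0$. Take $a$ from Lemma \ref{lemma:Steenrod}, and compose $ay\colon Y\to\Sigma^{m+|a|}H\F_p$ with a shift of $g$. The resulting map $e\colon Y\to\Sigma^{m+|a|-d}Y$ satisfies
\[g^*e^*y=\pm g^*(\theta ay)=\pm\theta a\theta\ne0.\]
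So $F(Y,Y)$ has non-zero homotopy in arbitrarily negative degrees, a contradiction. Therefore $F(H\F_p,X/p)=0$, and by Lemma \ref{lemma:noEM}, $F(H\F_p,A)\simeq F\big(X,F(H\F_p,X)\big)=0$. \hfill$\square$

\section{Realisability in \texorpdfstring{$\HoSp$}{HoSp}}\label{section:spectra}

We now transfer Theorem \ref{theorem:operators} to spectra. The rigid modules of Section \ref{section:ringSpectra} produce a spectrum on whose bottom homotopy group $M^{k+1}$ only diagonal maps can be realised. The operators are then imposed by cutting that group down to their graph. Recording operators by a distinguished subgroup is a classical device \cite{Cor69}, and gluing two spectra with no maps in one direction is the method of \cite[\S 1]{Dro10}.

\subsection{A fully faithful functor}\label{sub:functor}

Fix $k\ge1$. For each prime $p$, let $U_p$ be the module given by Theorem \ref{theorem:rigidModule} for $A=MU$ and $r=k+1$ (see Remark \ref{remark:MU}). Thus $\pi_0U_p=\Z^{k+1}$.

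For an abelian group $M$, let $SM$ be a Moore spectrum for $M$, that is, the cofibre of a map between sums of copies of $\sph$ that realises a free resolution of $M$. Put $M_p=\Ext(\Z/p^\infty,M)$ and $\widehat M=\prod_pM_p=\Ext(\Q/\Z,M)$. If $M$ is reduced, then $\Hom(\Z/p^\infty,M)=0=\Hom(\Q,M)$. The natural map $M\to\widehat M$ is then injective, and we treat it as an inclusion. Define
\[W(M)=\prod_p(U_p\wedge SM)^\wedge_p.\]
By \eqref{eq:completion}, $W(M)$ is connective and $\pi_0W(M)=\widehat M^{k+1}$.

\begin{lemma}\label{lemma:mapsW}
Let $M$ and $N$ be reduced abelian groups.
\begin{enumerate}
\item $F(HQ,W(N))=0$ for every abelian group $Q$.
\item There is an isomorphism $\Hom(M,\widehat N)\cong[W(M),W(N)]$. The map corresponding to $f$ restricts to $f\times\dots\times f$ on $M^{k+1}\subseteq\pi_0W(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p$ and put $Y=(U_p\wedge SN)^\wedge_p$. Consider the spectra $E$ such that $F(H\F_p,U_p\wedge E/p)=0$ and the action map
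\[MU\wedge E/p\longrightarrow F(U_p,U_p\wedge E/p)\]
is an equivalence. By Theorem \ref{theorem:rigidModule}, and by Lemma \ref{lemma:limits}\emph{(3)} applied to the shifts of $H\F_p$ and of $U_p$, they include all sums of copies of $\sph$. They are closed under cofibres, so they include $SN$. Part \emph{(1)} now follows from Lemma \ref{lemma:noEM}.

We also obtain $F(U_p,Y)\simeq(MU\wedge SN)^\wedge_p$. Since $\pi_0MU=\Z$ and $\pi_1MU=0$, we have $\pi_0(MU\wedge SN)=N$ and $\pi_1(MU\wedge SN)=0$. As $N$ is reduced, \eqref{eq:completion} gives
\[\pi_0F(U_p,Y)=N_p,\qquad\pi_1F(U_p,Y)=0.\]
The universal coefficient sequence for maps out of a Moore spectrum then shows that
\[[U_p\wedge SM,Y]=[SM,F(U_p,Y)]=\Hom(M,N_p).\]
Evaluation $F(U_p,Y)\to Y$ at the $i$-th generator of $\pi_0U_p$ corresponds to the map $(MU\wedge SN)^\wedge_p\to Y$ induced by the $i$-th component of $MU^{k+1}\to U_p$. On $\pi_0$ it is the $i$-th inclusion $N_p\to N_p^{k+1}$. So the map corresponding to $f\colon M\to N_p$ induces $f\times\dots\times f$ on $\pi_0$.

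Finally, the product of the factors of $W(M)$ at the other primes is zero mod $p$, so $[W(M),Y]=[U_p\wedge SM,Y]$. Taking the product over $p$ proves \emph{(2)}.
\end{proof}

\begin{definition}\label{def:functor}
Let $M\in\Ab_k$ have reduced underlying group, and let
\[\gamma_M\colon M\to\widehat M^{k+1},\qquad m\mapsto(m,x_1m,\dots,x_km).\]
Let $Q_M$ be the cokernel of $\gamma_M$. We define $\X(M)$ as the fibre of the map $W(M)\to HQ_M$ that induces the projection on $\pi_0$.
\end{definition}

The spectrum $\X(M)$ is connective, and $\gamma_M$ identifies $M$ with $\pi_0\X(M)$.

\begin{theorem}\label{theorem:computingMorphisms}
Let $M,N\in\Ab_k$ have reduced underlying groups. Then $\pi_0$ induces an isomorphism
\[[\X(M),\X(N)]\cong\Hom_{\Ab_k}(M,N).\]
Consequently $\X$ extends to a fully faithful additive functor from the reduced objects of $\Ab_k$ to $\HoSp$.
\end{theorem}

\begin{proof}
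By Lemma \ref{lemma:mapsW},
\[[\X(M),W(N)]\cong[W(M),W(N)]\cong\Hom(M,\widehat N),\]
and the map corresponding to $f$ induces $m\mapsto(fm,fx_1m,\dots,fx_km)$ on $\pi_0$. Since $\X(M)$ is connective, $[\X(M),\Sigma^{-1}HQ_N]=0$ and $[\X(M),HQ_N]=\Hom(M,Q_N)$. The fibre sequence defining $\X(N)$ therefore identifies $[\X(M),\X(N)]$ with the group of those $f\colon M\to\widehat N$ such that
\[(fm,fx_1m,\dots,fx_km)\in\gamma_N(N)\quad\text{for all }m\in M.\]
The first coordinate says that $f$ takes values in $N$, and the others say that $fx_i=x_if$. The corresponding map $\X(M)\to\X(N)$ induces $f$ on $\pi_0$. As $\pi_0$ is an additive functor, the inverse isomorphisms respect sums, identities and composition.
\end{proof}

\begin{remark}\label{remark:finite}
A finite ring $R$ is the endomorphism ring of $R\in\Ab_k$, where $k=|R|$ and the operators are the right multiplications. The homotopy groups of $W(R)$, and hence of $\X(R)$, are finite. So $R$ is realised by a connective spectrum with finitely many cells in each dimension.
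\end{remark}

\subsection{Proof of Theorem \ref{theorem:embedding}}

A direct sum of reduced groups is reduced. By Theorems \ref{theorem:operators} and \ref{theorem:computingMorphisms}, it is thus enough to embed each of the two categories fully in the reduced objects of some $\Ab_I$. For \emph{(1)}, take $I=R$.

For \emph{(2)}, let $I$ be the set of morphisms of the given category $\C$. For an object $c$, put $M_c=\bigoplus_d\Hom_\C(d,c)$. A morphism $h\colon d'\to d$ acts by precomposition on the summand $\Hom_\C(d,c)$, and by zero on the other summands. The identity morphisms act as the projections onto the summands. Hence a morphism of $I$-groups $M_c\to M_{c'}$ is the same as a natural transformation $\Hom_\C(-,c)\to\Hom_\C(-,c')$, and Yoneda's lemma applies. The statement on rings is the case of a category with one object. \hfill$\square$

\subsection{Proof of Theorem \ref{theorem:classification}}

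Recall that $\pi_*$ is an equivalence from the homotopy category of rational spectra to graded $\Q$-vector spaces, and that $HV$ is a Moore spectrum for every $\Q$-vector space $V$. We write $X_\Q=X\wedge H\Q$.

Suppose that $R$ has the stated form. By Theorem \ref{theorem:embedding} there is a connective $X'$ with $\End(X')\cong R'$. The spectrum $E=\bigoplus_{n\ge0}\Sigma^{-n-2}HV_n$ has its homotopy groups and its cells in negative degrees. So $[X',E]=0=[E,X']$, and $\End(X'\oplus E)\cong R$.

Conversely, let $R=\End(X)$. Let $V\subseteq\pi_*X_\Q$ be the graded subspace of the classes represented by composites $\Sigma^nH\Q\to X\to X_\Q$. Choosing such maps for a homogeneous basis of $V$, we get a rational spectrum $E$ and a map $E\to X$ that identifies $\pi_*E$ with $V$. The composite $E\to X_\Q$ has a retraction, so $X\simeq E\oplus Y$ for some $Y$. Since $V\cap\pi_*Y_\Q=0$,
\begin{equation}\label{eq:null}
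\text{every composite $C\to Y\to C'$ with $C$, $C'$ rational is zero.}
\end{equation}

Consider the composites $X\xrightarrow{h}C\xrightarrow{g}X$ with $C$ rational. Let $J$ consist of those for which $C\xrightarrow{g}X\to X_\Q$ is zero. Let $J'$ consist of those for which $h$ vanishes on every map from a rational spectrum to $X$. Both $J$ and $J'$ are divisible two-sided ideals of $R$ with square zero. Hence $J=J'=0$.

By \eqref{eq:null}, $[E,Y]\subseteq J$ and $[Y,E]\subseteq J'$. So $R=\End(Y)\times\End(E)$, and $\End(E)$ is the product of the countably many rings $\End_\Q(\pi_nE)$.

It remains to see that $\End(Y)$ is reduced. An element $f$ of a divisible subgroup is the image of $1$ under a homomorphism $\Q\to\pi_0F(Y,Y)$. That homomorphism is induced by a map $H\Q\to F(Y,Y)$, whose adjoint gives a factorisation $Y\to Y_\Q\to Y$ of $f$. By \eqref{eq:null}, $f\in J=0$. \hfill$\square$

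\subsection{Proof of Corollary \ref{corollary:groups}}

The group $\E(X)$ is the group of units of $\End(X)$. Conversely, let $G=R^\times$ be finite. The additive span $R_0$ of $G$ is a subring of $R$ with $R_0^\times=G$. Its additive group is finitely generated, hence reduced, and Theorem \ref{theorem:embedding} applies. \hfill$\square$

\subsection{Proof of Corollary \ref{corollary:arrows}}

Let $R_1$, $R_2$ have positive characteristic and let $N$ be an $(R_2,R_1)$-bimodule. These data define a preadditive category with objects $1$ and $2$, where $\End(i)=R_i$, $\Hom(1,2)=N$ and $\Hom(2,1)=0$. Its morphism groups have bounded exponent, so they are reduced. By Theorem \ref{theorem:embedding}, each $n\in N$ gives a map $f\colon X_1\to X_2$ with $\End(X_i)=R_i$ and $\End(f)=\{(a,b)\mid bn=na\}$.

For \emph{(1)}, taking $N=R_2\otimes_TR_1$ and $n=1\otimes1$ shows that the condition is sufficient. Conversely, suppose that $\End(f)=T$. Then $b\otimes a\mapsto bfa$ is a well defined map $R_2\otimes_TR_1\to[X_1,X_2]$. So $b\otimes1=1\otimes a$ implies $bf=fa$, that is, $(a,b)\in T$. The other inclusion always holds.

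For \emph{(2)}, take $R_i=\F_2[G_i]$ and $N=\F_2[(G_1\times G_2)/H]$, with bimodule structure $g_2\cdot m\cdot g_1=(g_1^{-1},g_2)m$. Let $n$ be the trivial coset. Then $g_2n=ng_1$ if and only if $(g_1,g_2)\in H$. \hfill$\square$

\section{Example}\label{section:example}

We follow the construction for the Galois ring $R=(\Z/4)[t]/(t^2+t+1)$, a local ring with sixteen elements. It is not the endomorphism ring of an abelian group, since such a group would be indecomposable and killed by $4$, hence cyclic.

One operator is enough, so Section \ref{section:operators} is not needed. Take $k=1$ and $M=(\Z/4)^2$, with
\[x_1=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.\]
As a $\Z[x_1]$-module $M$ is $R$ itself, so its endomorphism ring in $\Ab_1$ is $R$. Only the prime $2$ contributes to $W(M)$, and the construction has three stages.
\begin{enumerate}
\item Theorem \ref{theorem:rigidModule} attaches cells to $MU\oplus MU$ to give $U_2$, with $\pi_0U_2=\Z^2$ and $F(U_2,U_2/2)\simeq MU/2$.
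\item We have $W(M)=U_2/4\oplus U_2/4$ and $\pi_0W(M)=M\oplus M$. By Lemma \ref{lemma:mapsW}, $\End(W(M))$ is the matrix ring $\mathrm{M}_2(\Z/4)$, acting diagonally on $M\oplus M$.
\item The spectrum $\X(M)$ is the fibre of the map $W(M)\to HM$ that induces $(m,m')\mapsto m'-x_1m$ on $\pi_0$. Its self-maps are the matrices that commute with $x_1$.
\end{enumerate}
Hence $\End(\X(M))\cong R$ and $\E(\X(M))\cong\Z/2\times\Z/6$.

The second stage shows why we work over $MU$. Over $\sph$, the Hopf class in $\pi_1\sph$ would contribute an extra group $\Ext(M,M/2)$ of self-maps of $W(M)$ that are zero on $\pi_0$.

Finally, the condition in Corollary \ref{corollary:arrows}\emph{(1)} is a real restriction. Let $R_1=R_2=\mathrm{M}_2(\Z/4)$, and let $T$ be the diagonal copy of the upper triangular matrices. In $R_2\otimes_TR_1$, the matrix units satisfy
\[e_{21}\otimes1=e_{21}\otimes e_{11}=e_{21}\otimes e_{12}e_{21}=e_{22}\otimes e_{21}=1\otimes e_{21},\]
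although $(e_{21},e_{21})\notin T$. So no map of spectra realises the subring $T\subseteq R_1\times R_2$.

\end{document}
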